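\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks\numberwithin{equation}{section}

\title[Regularity and blowup for the Groma--Balogh system]
{On the global regularity and finite time blowup for the 2D Groma--Balogh system of dislocation densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 2D Groma--Balogh system with fractional dissipation of order $\alpha$. We prove global well-posedness for all data of the local theory when $\alpha>1$, and for all such data with non-negative densities or bounded plastic deformations when $\alpha=1$. For every $\alpha<1$ we construct smooth, compactly supported, sign-changing data which blow up in finite time, so that $\alpha=1$ is the exact threshold for general data. For the inviscid system we show that non-negative densities can also blow up, starting from compactly supported data which are H\"older continuous of every order less than one.
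\end{abstract}

\maketitle

\section{Introduction}

The plastic deformation of a crystal is carried by line defects called dislocations. When these lines are straight and parallel, they are described by points in a transversal plane, which glide along the Burgers vector $e_1=(1,0)$ or against it according to their sign. Groma and Balogh \cite{GroBal} proposed a mean field model for this motion. With a fractional dissipation added, it reads
\begin{equation}\label{eq rho}
 \partial_t\rho^\pm\pm u\,\partial_1\rho^\pm+\kappa|D|^\alpha\rho^\pm=0,\qquad
 u=\mathcal M(\rho^+-\rho^-),\qquad x\in\R^2 .
\end{equation}
Here $\kappa\ge0$, $\alpha\in]0,2]$, $\mathcal R_i\triangleq\partial_i/|D|$, and $\mathcal M\triangleq\mathcal R_1^2\mathcal R_2^2$ has the symbol $\zeta_1^2\zeta_2^2/|\zeta|^4\in[0,\frac14]$. The scalar $u$ is the shear stress and $\rho^\pm$ are the plastic deformations. The dislocation densities $\theta^\pm\triangleq\partial_1\rho^\pm$, which are non-negative in the physical situation, solve
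\begin{equation}\label{eq theta}
\begin{cases}
 \partial_t\theta^\pm\pm\partial_1(u\,\theta^\pm)+\kappa|D|^\alpha\theta^\pm=0,\\
 u=\mathcal R_1\mathcal R_2^2|D|^{-1}(\theta^+-\theta^-),\qquad \theta^\pm|_{t=0}=\theta^\pm_0 .
\end{cases}
\end{equation}

For $\kappa=0$, Cannone, El Hajj, Monneau and Ribaud \cite{CEMR} obtained global weak solutions with periodic non-negative densities by means of an entropy inequality. El Hajj \cite{Elha} proved local well-posedness when $\rho_0^\pm-Lx_1\in C^r\cap L^p$, $r>1$, that is, for H\"older continuous densities. Wan and Chen \cite{WanC} gave a long lifespan for small data, and recorded global well-posedness as an open question.

The closest earlier work is that of Li, Miao and Xue \cite{LMX}. They showed that \eqref{eq theta} is locally well-posed in $H^m\cap L^p$ for $m>2$, $p\in]1,2[$; we denote the lifespan by $T^*$. Their main result \cite[Theorem 1.4]{LMX} is that $T^*=\infty$ for $\kappa>0$ and $\alpha\in[1,2]$, provided that $m>4$, $\theta_0^\pm\ge0$, $\theta^\pm_0\in L^\infty_{x_2}L^1_{x_1}$, and the functions $\partial_2^k\int_{-\infty}^{x_1}\theta_0^\pm$ ($k=1,2,3$) are bounded and vanish as $x_1\to-\infty$.

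In this article we examine which of these restrictions are needed. Set
\[
 [\theta_0]\triangleq\max_\pm\ \sup_{x\in\R^2,\,h>0}\Big|\int_0^h\theta_0^\pm(x+se_1)\dd s\Big|\in[0,\infty].
\]
This is the oscillation of $\rho_0^\pm$ along the glide lines, and it is finite for the data of \cite[Theorem 1.4]{LMX}. Our first result is the following.

\begin{theorem}\label{thm glob}
Let $\kappa>0$, $m>2$, $p\in]1,2[$, and let $\theta_0^\pm\in H^m(\R^2)\cap L^p(\R^2)$ be real functions. The system \eqref{eq theta} has a unique global solution $\theta^\pm\in C([0,\infty[;H^m\cap L^p)$ in each of the following cases.
\begin{enumerate}[(1)]
\item $\alpha\in]1,2]$.
\item $\alpha=1$ and $\theta_0^\pm\ge0$.
\item $[\theta_0]<\infty$ and $\alpha\in[\alpha_0,1]$, where $\alpha_0<1$ depends only on $\kappa$, $[\theta_0]$ and $\|\theta_0^\pm\|_{L^\infty}$.
\end{enumerate}
\end{theorem}

Thus, for non-negative densities and $\alpha\in[1,2]$, every local solution is global. The next theorem shows that $\alpha_0$ cannot be chosen independently of the data.

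\begin{theorem}\label{thm shock}
Let $\kappa\ge0$ and $\alpha\in]0,1[$. There exists $\rho_0\in C_c^\infty(\R^2)$ such that the solution of \eqref{eq theta} with $(\theta_0^+,\theta_0^-)=(\partial_1\rho_0,0)$ satisfies
\[
 T^*<\infty,\qquad \lim_{t\to T^*}(T^*-t)\,\theta^+(t,0)=-4 .
\]
\end{theorem}

Consequently, for $\kappa>0$, \emph{the system \eqref{eq theta} is globally well-posed for all data with $[\theta_0]<\infty$ if and only if $\alpha\ge1$}.

The singularity in Theorem \ref{thm shock} is a shock at which the density is negative, and one may hope that the physical sign rules out blowup. For the original inviscid model, at the H\"older regularity considered in \cite{Elha}, it does not. Denote $\ell(r)\triangleq1+\max\{0,\log(1/r)\}$ for $r>0$.

\begin{theorem}\label{thm pos}
Let $\kappa=0$ and $a\in]0,1]$. There exists a compactly supported function $\theta_0\ge0$, smooth outside the line $\{x_2=0\}$ and satisfying
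\[
 |\theta_0(x)-\theta_0(y)|\le C|x-y|\,\ell(|x-y|)^a,\qquad \forall\, x\ne y,
\]
with the following property. The unique maximal solution of \eqref{eq theta} with data $(\theta_0,0)$, which belongs to $L^\infty_{\rm loc}([0,T^*[;C^\gamma)$ for every $\gamma\in]0,1[$, satisfies
\[
 T^*<\infty,\qquad\int_0^{T^*}\|\theta^+(t)\|_{L^\infty}\dd t=\infty .
\]
\end{theorem}

The local theory for compactly supported H\"older data is recalled in the appendix.

We now describe the proofs and the origin of their ingredients. Theorem \ref{thm glob} rests, as does \cite{LMX}, on the nonlocal maximum principle of Kiselev, Nazarov and Volberg \cite{KNV}. The new point is that a modulus of continuity in the direction $e_1$ alone controls the horizontal increments of $u$ and is propagated. Such a modulus only involves integrals of $\theta^\pm$ over segments, so nothing is required of $\partial_2\rho^\pm$. For unbounded deformations at $\alpha=1$, we combine a variant of the entropy of \cite{CEMR} with Hardy's inequality. A data-dependent supercritical range as in (3) was obtained for the SQG equation in \cite{CZV}.

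For functions of $x_1+x_2$ and $\rho^-=0$, the system \eqref{eq rho} is the fractal Burgers equation, which blows up when $\alpha<1$ (cf. \cite{ADV,DDL,KNS}). These solutions do not decay, and the reduction is lost once they are localized. To prove Theorem \ref{thm shock} we perturb an anisotropic self-similar Burgers profile of the kind used in \cite{BSV,CGM}. We take from Oh and Pasqualotto \cite{OhP} the observation that flatter profiles tolerate stronger dissipation. The treatment of the unstable directions, by coercivity modulo compact terms and a topological argument, is in the spirit of \cite{MRRS,OhP}. The additional difficulty here is that the velocity differs from the Burgers velocity by a nonlocal operator of order zero whose norm is not small.

The mechanism behind Theorem \ref{thm pos} is different. Dislocations of the same sign attract each other when they are almost vertically aligned, so that a vertical wall with a gap compresses the gap. We isolate a logarithmically large part of the strain, as Kiselev and \v Sver\'ak \cite{KS} and Elgindi \cite{Elg} did for the Euler equations. The singular part of the interaction is handled by the symmetrization of Delort and Schochet \cite{Del,Sch}. It shows that only a negligible amount of mass can cross a collapsing barrier, and no stability analysis is needed.

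\begin{remark}
We do not settle the case of large, smooth, non-negative data when $\kappa=0$ or when $\alpha<1$ is fixed. The mechanism of Theorem \ref{thm pos} stops at Lipschitz regularity: if $\int\theta_0\dd x_1\lesssim|x_2|$, then by \eqref{eq K} and \eqref{eq marg} below the velocity stays uniformly log-Lipschitz on the line $\{x_2=0\}$, and points of this line cannot collide. Theorem \ref{thm glob} also leaves open the case $\alpha=1$ for data which take negative values and have $[\theta_0]=\infty$.
\end{remark}

Section \ref{sec prel} collects the local theory and two lemmas on moduli of continuity. Theorems \ref{thm glob}, \ref{thm shock} and \ref{thm pos} are proved in Sections \ref{sec glob}, \ref{sec shock} and \ref{sec pos}, which are independent of each other.

The letters $C$ and $c$ denote positive constants whose values may vary, $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. We write $B_R$ for the ball of radius $R$ centered at the origin. We fix a smooth radial function $\chi$, on $\R$ or $\R^2$, with $0\le\chi\le1$, $\chi=1$ on $B_1$ and $\operatorname{supp}\chi\subset B_2$.

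\section{Preliminaries}\label{sec prel}

\subsection{The kernel and the local theory}
Since $\frac1{8\pi}|x|^2\log|x|$ is a fundamental solution of $\Delta^2$, the velocity in \eqref{eq theta} is $u=K*(\theta^+-\theta^-)$, where
\begin{equation}\label{eq K}
 K(x)=\frac{x_1(x_1^2-x_2^2)}{4\pi|x|^4},\qquad
 \partial_1K(x)=-\frac{x_1^4-6x_1^2x_2^2+x_2^4}{4\pi|x|^6}\qquad(x\ne0).
\end{equation}
The kernel $K$ is odd in $x_1$ and even in $x_2$. Moreover $|\nabla^kK|\lesssim|x|^{-1-k}$ and $|\partial_1K|\le(4\pi|x|^2)^{-1}$.

The following is contained in \cite[Theorem 1.1, Proposition 1.2(1), Sections 3.1--3.2]{LMX}.

\begin{lemma}\label{lem local}
Let $\kappa\ge0$, $\alpha\in]0,2]$, $m>2$, $p\in]1,2[$ and $\theta_0^\pm\in H^m\cap L^p$. Then \eqref{eq theta} has a unique maximal solution in $C([0,T^*[;H^m\cap L^p)$, and
\begin{equation}\label{eq BKM}
 T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|(\theta^+,\theta^-)(t)\|_{L^\infty}\dd t=\infty .
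\end{equation}
For data in a bounded set of $H^m\cap L^p$, the solutions are bounded in this space on a common time interval, and there they depend continuously on the data in the $L^p$ norm. If $\kappa>0$, then $\theta^\pm\in L^2_{\rm loc}([0,T^*[;H^{m+\alpha/2})$. If $m>4$ and $\theta_0^\pm\ge0$, then $\theta^\pm\ge0$.
\end{lemma}

By \eqref{eq BKM}, the lifespan does not depend on $m$. Mollifying the data, we deduce that non-negativity is preserved for every $m>2$. If $\kappa>0$, restarting the solution at times where it lies in $H^{m+\alpha/2}$ and iterating, we also get $\theta^\pm\in C^1(]0,T^*[;H^k)$ for every $k$.

\subsection{Horizontal modulus of continuity}
Let $\kappa>0$ and let $\theta^\pm$ be as in Lemma \ref{lem local}. For $h\ge0$ set
\[
 g^\pm(t,x,h)\triangleq\int_0^h\theta^\pm(t,x+se_1)\dd s,\qquad
 \delta_hu(t,x)\triangleq u(t,x+he_1)-u(t,x).
\]
Integrating \eqref{eq theta} over the segment, we find for $t>0$
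\begin{equation}\label{eq g}
 \partial_tg^\pm\pm\big(u\,\partial_1g^\pm+\delta_hu\,\partial_hg^\pm\big)+\kappa|D|^\alpha g^\pm=0,
\end{equation}
where $|D|^\alpha$ acts on $x$. On $[0,T]$ with $T<T^*$, the trace theorem and the compactness of the trajectory in $H^m$ give
\begin{equation}\label{eq decay}
 |g^\pm(t,x,h)|\le C_Th^{1/2},\qquad \lim_{|x|\to\infty}\sup_{t\le T}|\theta^\pm(t,x)|=0 .
\end{equation}

\begin{lemma}\label{lem vel}
Let $\omega$ be non-decreasing, and suppose that at some time $|g^\pm(x,h)|\le\omega(h)$ for all $x\in\R^2$, $h>0$. Then at that time
\[
 |\delta_hu|\le C\,\Omega[\omega](h),\qquad
 \Omega[\omega](h)\triangleq\int_0^h\frac{\omega(\eta)}\eta\dd\eta+h\int_h^\infty\frac{\omega(\eta)}{\eta^2}\dd\eta ,
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\theta=\theta^+-\theta^-$. For a kernel $k$ which is smooth away from the origin and satisfies $|k|\lesssim\min\{|z|^{-1},|z|^{-2}\}$, an integration by parts on each line $z_2=\mathrm{const}\neq0$ gives
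\[
 |k*\theta(x)|=\Big|\int_{\R^2}\partial_1k(z)\int_0^{z_1}\theta(x_1-s,x_2-z_2)\dd s\dd z\Big|
 \le2\int_{\R^2}|\partial_1k(z)|\,\omega(|z|)\dd z .
\]
Write $K=K_0+K_1$ with $K_0(z)=K(z)\chi(z/2h)$. For $k=K_0$ we have $|\partial_1k|\lesssim|z|^{-2}\mathbf 1_{|z|\le4h}$. For $k=K_1(\cdot+he_1)-K_1$ we have $|\partial_1k|\lesssim h|z|^{-3}\mathbf 1_{|z|\ge h}$. In both cases the last integral is at most $C\Omega[\omega](h)$.
\end{proof}

\begin{lemma}\label{lem contact}
Let $t_0\in]0,T^*[$ and $0<h_0<h_1\le\infty$, and let $\omega(t,h)$ be $C^1$ for $h>0$ and $C^2$ in $h$. Assume that $|g^\pm|\le\omega$ on $[0,t_0]\times\R^2\times]0,h_1[$, and that one of the functions $g\in\{\pm g^+,\pm g^-\}$ equals $\omega$ at $(t_0,x_0,h_0)$. Then at this contact point
\begin{equation}\label{eq contact}
 \partial_t\omega+\kappa|D|^\alpha g\le|\delta_{h_0}u|\,|\partial_h\omega|,\qquad |D|^\alpha g\ge0 .
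\end{equation}
If $2h_0<h_1$, then $|D|^\alpha g\ge c_\alpha\Psi_\alpha[\omega(t_0,\cdot)](h_0)$ at this point, where
\[
 \Psi_\alpha[\omega](h)\triangleq
 \begin{cases}h^{-\alpha}\big(2\omega(h)-\omega(2h)\big),&\alpha\in]0,2[,\\ -\omega''(h),&\alpha=2,\end{cases}
\]
and $c_\alpha>0$ is bounded away from zero for $\alpha\in[\frac34,1]$.
\end{lemma}

\begin{proof}
At the contact point $\nabla_xg=0$, $\partial_hg=\partial_h\omega$ and $\partial_tg\ge\partial_t\omega$, and $g(t_0,\cdot,h_0)$ has a global maximum. Thus \eqref{eq contact} follows from \eqref{eq g}.

We now omit $t_0$. The function $f(z)=\omega(h_0)-g(x_0+z,h_0)$ is non-negative, and
\[
 f(z)+f(z+h_0e_1)=2\omega(h_0)-g(x_0+z,2h_0)\ge2\omega(h_0)-\omega(2h_0).
\]
For $\alpha<2$, the claim follows from the integral formula for $|D|^\alpha$:
\[
 |D|^\alpha g(x_0,h_0)=C_\alpha\int_{\R^2}\frac{f(z)}{|z|^{2+\alpha}}\dd z
 \ge\frac{C_\alpha}{2(2h_0)^{2+\alpha}}\int_{B_{h_0}}\big(f(z)+f(z+h_0e_1)\big)\dd z .
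\]
For $\alpha=2$, the function $\eta\mapsto g(x_0-\eta e_1,h_0+2\eta)-\omega(h_0+2\eta)$ has a maximum at $0$, where its second derivative is $\partial_1^2g-4\omega''$. Since also $\partial_2^2g\le0$, we get $-\Delta g\ge-4\omega''(h_0)$.
\end{proof}

\section{Proof of Theorem \ref{thm glob}}\label{sec glob}

\subsection{From large scales to small scales}

\begin{proposition}\label{prop small}
Let $B\ge\max\{1,\|\theta_0^\pm\|_{L^\infty}\}$. There is $\alpha_0=\alpha_0(B,\kappa)\in[\frac34,1[$ with the following property. If $\alpha\in[\alpha_0,2]$, $T<T^*$ and
\begin{equation}\label{eq large}
 |g^\pm(t,x,h)|\le B(1+h)^{3/4},\qquad\forall\,t\le T,\ x\in\R^2,\ h>0,
\end{equation}
then $\|\theta^\pm(t)\|_{L^\infty}\le\Lambda(B,\alpha,\kappa)$ on $[0,T]$. For $\alpha>1$ one can take $\Lambda=C(\alpha,\kappa)B^{\alpha/(\alpha-1)}$.
\end{proposition}

\begin{proof}
Consider the increasing, strictly concave and unbounded function
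\[
 \omega_0(\xi)\triangleq\int_0^\xi\frac{\mathrm d\eta}{1+\eta^{1/2}+\eta\log(1+\eta)} .
\]
As $\xi\to0$ we have $\omega_0(\xi)=\xi-\frac23\xi^{3/2}+O(\xi^2)$ and $\omega_0''(\xi)\sim-\frac12\xi^{-1/2}$. Hence, for $\xi\le1$ and $\alpha\in[\frac34,2]$,
\[
 \Omega[\omega_0]\,\omega_0'\lesssim\xi\log(e/\xi)\lesssim\xi^{3/2-\alpha}\lesssim\Psi_\alpha[\omega_0].
\]
For $\xi\ge1$ we have $\xi\int_\xi^\infty\omega_0\eta^{-2}\dd\eta=\omega_0(\xi)+\xi\int_\xi^\infty\omega_0'\eta^{-1}\dd\eta\lesssim\omega_0(\xi)$, so that $\Omega[\omega_0](\xi)\lesssim\omega_0(\xi)\log(e\xi)$. Also $2\omega_0(\xi)-\omega_0(2\xi)$ is positive, and equivalent to $\omega_0(\xi)$ at infinity. Hence, for $\xi\ge1$ and $\alpha\le1$,
\[
 \Omega[\omega_0]\,\omega_0'\lesssim\omega_0(\xi)/\xi\lesssim\Psi_\alpha[\omega_0].
\]

Set $\omega(h)\triangleq b\,\delta^{1-\alpha}\omega_0(h/\delta)$, with $b\in]0,1]$ to be fixed in terms of $\kappa c_\alpha$ only. We choose $\delta,H\in]0,1]$ so that $\omega(H)\ge4B$, as follows.
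\begin{itemize}
\item If $\alpha>1$, let $H=\delta$ and $\delta^{\alpha-1}=b\,\omega_0(1)/(4B)$.
\item If $\alpha\le1$, let $H=1$, take $\delta$ with $b\,\omega_0(1/\delta)\ge8B$, and take $\alpha_0\in[\frac34,1[$ with $\delta^{1-\alpha_0}\ge\frac12$.
\end{itemize}
In both cases the above inequalities give, by scaling,
\begin{equation}\label{eq MOC}
 \Omega[\omega](h)\,\omega'(h)\le Cb\,\Psi_\alpha[\omega](h),\qquad 0<h\le H .
\end{equation}

The ratios $|g^\pm|/\omega$ extend continuously to $[0,T]\times\R^2\times[0,2]$, with the values $|\theta^\pm|/\omega'(0)$ at $h=0$. By \eqref{eq decay} they tend to zero uniformly as $|x|\to\infty$. For $h\in[H,2]$ they are at most $\frac34$ by \eqref{eq large}. For $h\le H$ concavity gives $\omega(h)\ge4Bh$, so they are at most $\frac14$ at $t=0$.

Suppose that one of the ratios reaches $1$, for the first time at $(t_0,x_0,h_0)$. Then $t_0>0$ and $h_0<H$. If $h_0=0$, then for the corresponding sign
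$|g^\pm(t_0,x_0,h)|\ge\omega'(0)h-\|\nabla\theta^\pm(t_0)\|_{L^\infty}h^2>\omega(h)$ for small $h>0$, which is impossible. Thus $h_0>0$. At time $t_0$ we have $|g^\pm|\le\omega(h)+2Bh^{3/4}\mathbf 1_{h\ge2}$ for all $h$. Since $Bh_0\le\omega(h_0)\le\Omega[\omega](h_0)$, Lemma \ref{lem vel} yields
\[
 |\delta_{h_0}u|\lesssim\Omega[\omega](h_0)+Bh_0\lesssim\Omega[\omega](h_0).
\]
Lemma \ref{lem contact} with $h_1=2$ and \eqref{eq MOC} now give $\kappa c_\alpha\le Cb$ with an absolute constant $C$. We fix $b$ so small that this is false; one value of $b$ serves for all $\alpha\in[\frac34,1]$. Therefore $|\theta^\pm|\le\omega'(0)=b\,\delta^{-\alpha}$ on $[0,T]$.
\end{proof}

It remains to verify \eqref{eq large}. We shall use barriers $\omega(t,h)\gtrsim(1+h)^{3/4}$ with $|g^\pm|<\omega$ at $t=0$. By \eqref{eq decay}, the ratios $|g^\pm|/\omega$ vanish at $h=0$ and as $|x|+h\to\infty$, locally uniformly in time. So either $|g^\pm|<\omega$ on $[0,T^*[$, or there is a first contact point, to which Lemma \ref{lem contact} applies with $h_1=\infty$.

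\subsection{Proof of Theorem \ref{thm glob}-(1)}
Assume that $T^*<\infty$. Choose $C_0\ge\max\{1,\|\theta_0^\pm\|_{L^\infty}\}$ such that $|g^\pm(0,x,h)|<C_0(1+h)^{3/4}$, and let
\[
 \omega(t,h)=C_0e^t(R+h)^{3/4},\qquad R\ge2 .
\]
The constants below are independent of $R$. Up to a first contact time $t_0$, \eqref{eq large} holds with $B=C_0e^{T^*}R^{3/4}$, and so $\|\theta^\pm(t_0)\|_{L^\infty}\le\Lambda\le R^C$. We apply Lemma \ref{lem vel} to $\min\{\Lambda\eta,\omega(t_0,\eta)\}$. Since $\omega(t_0,\eta)\le\omega(t_0,h)(\eta/h)^{3/4}$ for $\eta\ge h$, we get
\[
 |\delta_hu(t_0)|\lesssim1+\omega(t_0,h)\log(e+\Lambda h)\lesssim(R+h)^{3/4}\log(R+h).
\]
For $R$ large this implies $|\delta_hu(t_0)|\le R+h$ for every $h>0$. Then $|\delta_hu|\,\partial_h\omega\le\frac34\omega<\partial_t\omega$, which contradicts \eqref{eq contact}. Hence there is no contact, and Proposition \ref{prop small} bounds $\theta^\pm$ on $[0,T^*[$. This contradicts \eqref{eq BKM}.

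\subsection{Proof of Theorem \ref{thm glob}-(3)}
Let $I(t)\triangleq\int_0^t\|u(\tau)\|_{L^\infty}\dd\tau$, which is $C^1$ on $[0,T^*[$. If $|g^\pm(0,x,h)|<B_0+B_1(1+h)^{3/4}$ with $B_0\ge0$ and $B_1>0$, then
\begin{equation}\label{eq spread}
 |g^\pm(t,x,h)|<B_0+B_1\big(1+h+t+2I(t)\big)^{3/4},\qquad t<T^*.
\end{equation}
Indeed, the right side $\omega$ satisfies $\partial_t\omega>2\|u\|_{L^\infty}\partial_h\omega$, which excludes \eqref{eq contact}. Taking $B_0=[\theta_0]$ and letting $B_1\to0$, we obtain $|g^\pm|\le[\theta_0]$. We conclude by \eqref{eq BKM} and Proposition \ref{prop small}, with $B=\max\{1,[\theta_0],\|\theta_0^\pm\|_{L^\infty}\}$.

\subsection{Proof of Theorem \ref{thm glob}-(2)}
Assume that $T^*<\infty$. By \eqref{eq spread} with $B_0=0$, Proposition \ref{prop small} and \eqref{eq BKM}, we reach a contradiction once we show that $I(T^*)<\infty$.

For $\epsilon\in[0,1[$ define $\Phi_\epsilon$ on $[0,\infty[$ by
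\[
 \Phi_\epsilon(0)=\Phi_\epsilon'(0)=0,\qquad\Phi_\epsilon''(s)=\min\{s^{p-2},s^{-1}\}\mathbf 1_{s>\epsilon}.
\]
Since $\Phi_0(s)\lesssim s^p$, the function $E(t)\triangleq\sum_\pm\int\Phi_0(\theta^\pm)\dd x$ is locally bounded on $[0,T^*[$. Write $s\Phi_\epsilon'(s)-\Phi_\epsilon(s)=s-N_\epsilon(s)$. Then $N_\epsilon'=1-s\Phi''_\epsilon$ takes values in $[0,1]$ and vanishes for $s>1$, so that
\[
 N_\epsilon(s)^2\le\min\{s,1\}^2\lesssim\Phi_0(s).
\]
Let $\epsilon>0$, $\theta=\theta^+-\theta^-$ and $N=N_\epsilon(\theta^+)-N_\epsilon(\theta^-)$. We multiply \eqref{eq theta} by the compactly supported function $\Phi_\epsilon'(\theta^\pm)$. Using $\partial_1u=\mathcal M\theta$ and $0\le\mathcal M\le\frac14$, we obtain
\[
 \sum_\pm\Big(\frac{\mathrm d}{\mathrm dt}\int\Phi_\epsilon(\theta^\pm)+\kappa\int\Phi_\epsilon'(\theta^\pm)|D|\theta^\pm\Big)
 =-\int(\theta-N)\mathcal M\theta\le\frac14\int N\mathcal MN\le CE .
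\]
Let $\psi(s)\triangleq2(\sqrt s-1)_+$, so that $(\psi')^2\le\Phi_\epsilon''$. By the Cauchy--Schwarz inequality,
$(\Phi_\epsilon'(s)-\Phi_\epsilon'(s'))(s-s')\ge(\psi(s)-\psi(s'))^2$. The integral formula for $|D|$ therefore gives
$\int\Phi_\epsilon'(\theta^\pm)|D|\theta^\pm\ge\|\psi(\theta^\pm)\|_{\dot H^{1/2}}^2$. We integrate in time, let $\epsilon\to0$ by monotone convergence, and apply Gronwall's inequality to find
\begin{equation}\label{eq entropy}
 \sup_{t<T^*}E(t)+\sum_\pm\int_0^{T^*}\|\psi(\theta^\pm)\|^2_{\dot H^{1/2}}\dd t<\infty .
\end{equation}

Finally, $s\le s\mathbf 1_{s\le4}+\psi(s)^2$. The function $\theta^\pm\mathbf 1_{\theta^\pm\le4}$ is bounded by $4$, and its $L^p$ norm is at most $CE^{1/p}$, where $p<2$. By $|K(x)|\lesssim|x|^{-1}$ and Hardy's inequality $\int_{\R^2}|x-y|^{-1}f(y)^2\dd y\lesssim\|f\|_{\dot H^{1/2}}^2$ (cf. \cite{Herb}), we get
\[
 \|u\|_{L^\infty}\lesssim1+E^{1/p}+\sum_\pm\|\psi(\theta^\pm)\|_{\dot H^{1/2}}^2 .
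\]
Together with \eqref{eq entropy}, this shows that $I(T^*)<\infty$. \qed

\section{Proof of Theorem \ref{thm shock}}\label{sec shock}

We take $\rho^-=0$ and consider
\begin{equation}\label{eq single}
 \partial_t\rho+(\mathcal M\rho)\,\partial_1\rho+\kappa|D|^\alpha\rho=0 .
\end{equation}
The classical energy method, based on
$\frac{\mathrm d}{\mathrm dt}\|\rho\|_{H^k}\le C_k\|(\nabla\rho,\nabla\mathcal M\rho)\|_{L^\infty}\|\rho\|_{H^k}$,
gives for $\rho_0\in H^\infty=\bigcap_kH^k$ a unique solution with values in $H^\infty$. It depends continuously on $\rho_0$, and it can be continued as long as $\nabla\rho$ and $\nabla\mathcal M\rho$ are bounded. Oddness, meaning $\rho(-x)=-\rho(x)$, is preserved. The function $\partial_1((\mathcal M\rho)\partial_1\rho)$ is continuous in time with values in $L^1\cap L^2$. Hence, if $\rho_0\in C_c^\infty$, Duhamel's formula shows that $(\partial_1\rho,0)$ is the solution given by Lemma \ref{lem local}.

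\subsection{Self-similar variables and the profile}
Fix an odd integer $n$ so large that $\beta\triangleq\frac n{n-1}$ satisfies
\[
 1<\beta<\tfrac76,\qquad\alpha\beta<1 .
\]
For a large $s_0$ to be chosen, set $T=e^{-s_0}$, $T-t=e^{-s}$ and
\begin{equation}\label{eq SS}
 \rho(t,x)=4(T-t)^{\beta-1}W(s,Z),\qquad Z=(z,y)=\Big(\frac{x_1+x_2}{(T-t)^\beta},\frac{x_2}{(T-t)^{1/2}}\Big).
\end{equation}
Then \eqref{eq single} becomes
\begin{equation}\label{eq W}
 \partial_sW-(\beta-1)W+(\beta z+W-Q_sW)W_z+\tfrac12yW_y+D_sW=0,\qquad s\ge s_0 .
\end{equation}
Here, with $\zeta=(\xi,\eta)$ dual to $Z$ and $\eta_s\triangleq e^{-(\beta-1/2)s}\eta$, the operators $Q_s$ and $D_s$ have the symbols
\[
 q_s=\Big(\frac{\eta_s(2\xi+\eta_s)}{\xi^2+(\xi+\eta_s)^2}\Big)^2\qquad\text{and}\qquad
 \kappa e^{-(1-\alpha\beta)s}\big(\xi^2+(\xi+\eta_s)^2\big)^{\alpha/2}.
\]
Note that $0\le q_s\le1$ and $q_s\lesssim\eta_s^2/(\xi^2+\eta_s^2)$.

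Define the smooth odd function $U(z,y)$ by
\[
 z=-(1+y^2)U-U^n .
\]
We have $U_z=-(1+y^2+nU^{n-1})^{-1}$ and $U_y=2yUU_z$. Using $(\beta-1)n=\beta$, we get
\begin{equation}\label{eq U}
\begin{gathered}
 -(\beta-1)U+(\beta z+U)U_z+\tfrac12yU_y=0,\\
 -1\le U_z<0,\qquad U_z(0)=-1,\qquad|U|\le|z| .
\end{gathered}
\end{equation}
Moreover, with $d\triangleq1+y^2+|z|^{1/\beta}$,
\begin{equation}\label{eq Ubd}
 |\partial_z^i\partial_y^jU|\le C_{ij}\,d^{\,\beta-1-i\beta-j/2},\qquad i,j\ge0 .
\end{equation}
Indeed, $U=\mathcal U(1,\cdot)$, where $z=-(\tau+y^2)\mathcal U-\mathcal U^n$. The function $\mathcal U(\tau,z,y)$ is smooth on $\{\tau\ge0\}\setminus\{0\}$ and satisfies $\mathcal U(r\tau,r^\beta z,r^{1/2}y)=r^{\beta-1}\mathcal U(\tau,z,y)$, which gives \eqref{eq Ubd}. The set $\{d\le r\}$ has area $O(r^{\beta+1/2})$.

The perturbation $w\triangleq W-U$ solves
\begin{equation}\label{eq w}
 \partial_sw+\mathcal Lw=f\triangleq U_zQ_sw-v\,w_z-D_sw+U_zQ_sU-D_sU,
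\end{equation}
where $v\triangleq w-Q_sw-Q_sU$ and
\[
 \mathcal Lw\triangleq(\beta z+U)w_z+\tfrac12yw_y+(U_z-\beta+1)w .
\]

\subsection{Functional setting}
Fix integers $J$ and $N$ such that
\[
 (J+1)(\beta-1)\ge\beta+1,\qquad N\ge J+4,\qquad N(\beta-1)\ge5,
\]
and then $\lambda\in]0,1]$ such that $N\|U_y\|_{L^\infty}\lambda^{1/N}\le1$. Let $X$ be the completion of the real odd Schwartz functions for the Hilbert norm
\[
 \|w\|^2\triangleq\|w_z\|_{L^2}^2+\|w_{yy}\|_{L^2}^2+\|\partial_z^Nw\|_{L^2}^2+\lambda^2\|\partial_y^Nw\|_{L^2}^2 .
\]
Up to a constant, $\|w\|$ equals $\|\varpi\widehat w\|_{L^2}$, where $\varpi^2=\xi^2+\eta^4+\xi^{2N}+\lambda^2\eta^{2N}$. An element of $X$ is identified with a function through the inversion formula $w(Z)=\mathrm{const}\int\sin(Z\cdot\zeta)\widehat w(\zeta)\dd\zeta$, which converges by the next lemma. Clearly $\|Q_sw\|\le\|w\|$, and $\|w\|$ controls the $L^2$ norm of every derivative of order $1,\dots,N$ except $w_y$. Set
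\[
 e_{ij}\triangleq i\beta+\tfrac j2-\tfrac32\beta+\tfrac34,\qquad\nu\triangleq e_{02}=\tfrac74-\tfrac32\beta\in]0,\tfrac14[ .
\]
Then $e_{ij}\ge\nu$ whenever $i\ge1$ or $j\ge2$.

\begin{lemma}\label{lem X}
There are $c_0>0$ and a function $\varepsilon(s)\to0$ as $s\to\infty$ such that the following hold.
\begin{enumerate}[(1)]
\item For $w\in X$ and $R>0$,
\[
 \int(|\zeta|+|\zeta|^{N-2})|\widehat w|\dd\zeta\lesssim\|w\|,\quad |w|\lesssim d^{\,\beta/4}\|w\|,\quad
 \|Q_sw\|_{C^{N-2}(B_R)}\le C_R\,\varepsilon(s)\|w\| .
\]
\item $U\in X$, and $\chi_kU\to U$ in $X$, where $\chi_k(Z)\triangleq\chi(2^{-k\beta}z,2^{-k/2}y)$.
\item $\|Q_sU\|+\|D_sU\|\lesssim e^{-c_0s}$ for $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\int_\R(\xi^2+\eta^4)^{-1}\dd\xi=\pi\eta^{-2}$ and $\int_\R(\xi^2+\eta^4)^{-1}\dd\eta=C|\xi|^{-3/2}$. Hence $(|\zeta|+|\zeta|^{N-2})/\varpi\in L^2$ and
\[
 \int\sin^2(Z\cdot\zeta)\,\varpi^{-2}\dd\zeta\lesssim\int\frac{\min\{1,z^2\xi^2\}}{|\xi|^{3/2}}\dd\xi+\int\frac{\min\{1,y^2\eta^2\}}{\eta^2}\dd\eta\lesssim|z|^{1/2}+|y| .
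\]
The three estimates follow from the Cauchy--Schwarz inequality, with
$\varepsilon(s)=\|q_s(|\zeta|+|\zeta|^{N-2})/\varpi\|_{L^2}$. This tends to zero by dominated convergence.

(2) Let $U_0=\chi_0U$ and $U_k=(\chi_k-\chi_{k-1})U$ for $k\ge1$. On the support of $U_k$ we have $d\approx2^k$, so \eqref{eq Ubd} gives $\|\partial_z^i\partial_y^jU_k\|_{L^2}\lesssim2^{-ke_{ij}}$. In particular $\|U_k\|\lesssim2^{-\nu k}$.

(3) The same bounds give $\|D_sU_k\|\lesssim e^{-(1-\alpha\beta)s}2^{-\nu k}$. Furthermore $\varpi|\widehat{U_k}|\lesssim2^{Ck}(1+|\eta|)^{-2}$ and $\int q_s^2\dd\xi\lesssim|\eta_s|$, whence
\[
 \|Q_sU_k\|\lesssim\min\big\{2^{-\nu k},\,2^{Ck}e^{-(\beta-1/2)s/2}\big\}.
\]
Summing over $k$ finishes the proof.
\end{proof}

We may assume that $c_0\le1-\alpha\beta$ and $\varepsilon(s)\ge e^{-c_0s}$. All error terms will be bounded by
\[
 \mathcal E(s)\triangleq\varepsilon(s)\|w(s)\|+\|w(s)\|^2+e^{-c_0s}.
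\]

\subsection{A priori estimates}
In this subsection $W$ comes from an odd $H^\infty$ solution of \eqref{eq single}. The constants depend neither on this solution nor on $s_0\ge0$.

\begin{lemma}\label{lem energy}
There exist $R,C>0$ such that
\[
 \frac{\mathrm d}{\mathrm ds}\|w\|^2\le-\nu\|w\|^2+C\big(\|w\|_{L^\infty(B_R)}+\mathcal E\big)^2 .
\]
\end{lemma}

\begin{proof}
Let $\partial=\partial_z^i\partial_y^j$ be one of the four derivatives defining the norm. We apply $\partial$ to \eqref{eq w} and take the $L^2$ product with $\partial w$. This is justified by a cut-off, since $\partial w\in H^\infty$ and the transport field has bounded gradient.

The terms $\beta zw_z+\frac12yw_y-(\beta-1)w$ of $\mathcal Lw$ contribute exactly $e_{ij}\|\partial w\|_{L^2}^2$. Next, the Leibniz expansion of $\partial\big(Uw_z+U_z(w-Q_sw)\big)$ contains three kinds of terms.

(a) The transport term $U\partial w_z$ contributes $-\frac12\int U_z(\partial w)^2\ge0$.

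(b) The terms with exactly $N$ derivatives on $w$ are
\[
 (N+1)U_z\partial_z^Nw-U_zQ_s\partial_z^Nw\qquad\text{and}\qquad
 U_z\partial_y^Nw-U_zQ_s\partial_y^Nw+NU_y\partial_z\partial_y^{N-1}w,
\]
for $\partial=\partial_z^N$ and $\partial=\partial_y^N$ respectively. Put $A_1=\|\partial_z^Nw\|_{L^2}$ and $A_2=\lambda\|\partial_y^Nw\|_{L^2}$. By H\"older's inequality on the Fourier side,
\[
 \lambda^2N\Big|\int U_y\,\partial_z\partial_y^{N-1}w\,\partial_y^Nw\Big|
 \le N\|U_y\|_{L^\infty}\lambda^{1/N}A_1^{1/N}A_2^{2-1/N}\le A_1^2+A_2^2 .
\]
Since $|U_z|\le1$, the terms (b) cost at most $(N+3)A_1^2+3A_2^2$. On the other hand, $e_{N0}>N\beta-1\ge N+4$ and $e_{0N}>\frac N2-1\ge4$.

(c) Every other term is a multiple of $\partial'U\,\partial''\phi$, where $\phi\in\{w,Q_sw\}$, the order of $\partial'$ is at least $1$, and the order of $\partial''$ is at most $N-1$. We claim that $\phi\mapsto\partial'U\,\partial''\phi$ is compact from $X$ to $L^2$. By Rellich's theorem, it suffices to see that the $L^2$ tails are uniformly small on the unit ball of $X$. If $\partial''\notin\{\mathrm{Id},\partial_y\}$, this holds because $\|\partial''\phi\|_{L^2}\lesssim\|\phi\|$ and $\partial'U\to0$ at infinity. Otherwise the term comes from $\partial(U_z\phi)$, and at least one derivative falls on $U_z$. It is then bounded by $Cd^{-3/2+\beta/4}\|\phi\|$, which is square integrable because $3-\frac\beta2>\beta+\frac12$. This proves the claim. The same expansion shows that
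\begin{equation}\label{eq prod}
 \|U_z\phi\|\lesssim\|\phi\|,\qquad\forall\,\phi\in X .
\end{equation}

For a compact operator $\mathcal K:X\to L^2$ and $\epsilon>0$, there are $R$ and $C$ such that
$\|\mathcal K\phi\|_{L^2}\le\epsilon\|\phi\|+C\|\phi\|_{L^\infty(B_R)}$. Otherwise there would be unit vectors $\phi_k$ with $\|\mathcal K\phi_k\|_{L^2}\ge\epsilon$ which tend to zero locally uniformly, hence weakly in $X$, and this is impossible. Collecting (a)--(c), we obtain for some $R$
\[
 \langle\mathcal Lw-U_zQ_sw,w\rangle_X\ge\tfrac34\nu\|w\|^2-C\|w\|\big(\|w\|_{L^\infty(B_R)}+\|Q_sw\|_{L^\infty(B_R)}\big),
\]
and $\|Q_sw\|_{L^\infty(B_R)}\lesssim\mathcal E$ by Lemma \ref{lem X}.

In $\partial(vw_z)$, the transport term contributes at most $\frac12\|v_z\|_{L^\infty}\|\partial w\|_{L^2}^2$. The other terms are $\partial'v\,\partial''w_z$, where $\partial'$ has positive order and the two orders add up to at most $N$. If $\partial'$ has order at most $N-2$, we put the first factor in $L^\infty$ and the second in $L^2$; if not, we do the opposite. Thus
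$|\langle vw_z,w\rangle_X|\lesssim\|v\|\|w\|^2\lesssim\mathcal E\|w\|$.
Finally, $\langle D_sw,w\rangle_X\ge0$, and $\|U_zQ_sU-D_sU\|\lesssim e^{-c_0s}$ by \eqref{eq prod} and Lemma \ref{lem X}. Young's inequality completes the proof.
\end{proof}

We fix this $R$. Let $\mathcal P$ be the space of odd polynomials of degree at most $J$, and let $\Pi$ map an odd function to its Taylor polynomial of degree $J$ at the origin. Put $\mathcal A\triangleq\Pi\mathcal L|_{\mathcal P}$ and $P(s)\triangleq\Pi w(s)$.

\begin{lemma}\label{lem Taylor}
We have $|P'+\mathcal AP|\lesssim\mathcal E$. If $w(s_0)=P(s_0)$ on $B_R$, then
\[
 \|w(s)\|_{L^\infty(B_R)}\lesssim|P(s)|+\int_{s_0}^se^{-(s-s')}\big(|P|+\mathcal E\big)(s')\dd s' .
\]
\end{lemma}

\begin{proof}
Since $J+2\le N-2$ and $\alpha<1$, Lemma \ref{lem X} gives $\|f\|_{C^{J+1}(B_R)}\lesssim\mathcal E$. The vector field $\mathbf b=(\beta z+U,\frac y2)$ vanishes at the origin, so $\Pi\mathcal L=\Pi\mathcal L\Pi$, and $P'+\mathcal AP=\Pi f$. The remainder solves
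\[
 (\partial_s+\mathcal L)(w-P)=(1-\Pi)(f-\mathcal LP).
\]
By Taylor's formula, $r\triangleq(w-P)/|Z|^{J+1}$ satisfies on $B_R\setminus\{0\}$
\[
 \Big|\partial_sr+\mathbf b\cdot\nabla r+\Big((J+1)\frac{\mathbf b\cdot Z}{|Z|^2}+U_z-\beta+1\Big)r\Big|\lesssim|P|+\mathcal E .
\]
From \eqref{eq U} we get $\mathbf b\cdot Z\ge(\beta-1)|Z|^2$. Hence the backward characteristics stay in $B_R\setminus\{0\}$, and the coefficient of $r$ is at least $(J+1)(\beta-1)-\beta\ge1$. We conclude by integrating along the characteristics.
\end{proof}

\subsection{Choice of the initial data}
Choose $\delta\in]0,\min\{c_0,\nu/2\}[$ such that $\delta-\mathcal A$ has no eigenvalue on the imaginary axis. There is an invariant splitting $\mathcal P=\mathcal P_+\oplus\mathcal P_-$, with scalar products for which
\[
 \pm\langle(\delta-\mathcal A)P,P\rangle\ge c_1|P|^2,\qquad\forall\,P\in\mathcal P_\pm,
\]
where $c_1>0$. Denote by $P_\pm(s)$ the components of $e^{\delta s}P(s)$. Given $s_0$, take $k$ so large that $\chi_k=1$ on $B_R$ and $\|(1-\chi_k)U\|\le e^{-\delta s_0}$. For $P_0$ in the closed unit ball of $\mathcal P_+$, we consider the odd datum
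\[
 W(s_0,Z)=\chi_k(Z)U(Z)+e^{-\delta s_0}\chi(Z/R)P_0(Z)\in C_c^\infty(\R^2).
\]
Then $w(s_0)=P(s_0)$ on $B_R$, $P_+(s_0)=P_0$, $P_-(s_0)=0$ and $\|w(s_0)\|\lesssim e^{-\delta s_0}$. For a large constant $A$, let $s_*(P_0)$ be the supremum of the times up to which the solution exists and
\begin{equation}\label{eq boot}
 \|w(s)\|\le Ae^{-\delta s},\qquad|P_+(s)|\le1 .
\end{equation}

For any $A$ and any $\epsilon_0\in]0,1]$, \eqref{eq boot} implies $\mathcal E\le\epsilon_0e^{-\delta s}$ if $s_0$ is large enough. By Lemma \ref{lem Taylor},
\[
 \pm\frac12\frac{\mathrm d}{\mathrm ds}|P_\pm|^2\ge c_1|P_\pm|^2-C\epsilon_0|P_\pm| .
\]
We fix $\epsilon_0$ with $C\epsilon_0<c_1$. Then $|P_-|\le1$ as long as \eqref{eq boot} holds, and $|P_+|$ has a positive derivative whenever it equals $1$. Lemma \ref{lem Taylor} now gives $\|w\|_{L^\infty(B_R)}\lesssim e^{-\delta s}$. Since $2\delta<\nu$, Lemma \ref{lem energy} gives $\|w\|\le C_*e^{-\delta s}$, with $C_*$ independent of $A$ and $s_0$. We take $A=2C_*$ and then fix $s_0$.

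Suppose that $s_*(P_0)<\infty$ for every $P_0$. By Lemma \ref{lem X}, $\nabla W$ and $\nabla Q_sW$ are bounded up to $s_*$, so the solution continues beyond $s_*$. The first inequality in \eqref{eq boot} is never saturated. Hence $s_*$ is the first time at which $|P_+|=1$, and the crossing is transversal. It follows that $P_0\mapsto P_+(s_*(P_0))$ is a continuous map from the unit ball of $\mathcal P_+$ to its boundary, equal to the identity on the boundary. This contradicts Brouwer's theorem.

Therefore $s_*(P_0)=\infty$ for some $P_0$. The corresponding solution of \eqref{eq single} is smooth on $[0,T[$. By \eqref{eq SS}, \eqref{eq U} and \eqref{eq boot},
\[
 (T-t)\,\partial_1\rho(t,0)=4W_z(s,0)=-4+O\big((T-t)^\delta\big).
\]
Thus $T^*=T$, and Theorem \ref{thm shock} is proved. \qed

\section{Proof of Theorem \ref{thm pos}}\label{sec pos}

Let $\kappa=0$, $\theta^-=0$ and $\theta=\theta^+$, so that
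\begin{equation}\label{eq inv}
 \partial_t\theta+\partial_1(u\theta)=0,\qquad u=K*\theta .
\end{equation}
Let $\phi\in C_c^\infty(]-1,1[)$ be even and non-negative with integral $1$. For a small $w_0\in]0,\frac12]$ we take
\[
 \theta_0(x)=\frac1{w_0}\phi\Big(\frac{x_1}{w_0}\Big)\mu(x_2),\qquad\mu(x_2)\triangleq|x_2|\,\ell(|x_2|)^a\chi(4x_2).
\]
Since $|\mu'(x_2)|\lesssim\ell(|x_2|)^a$, this function has the regularity stated in the theorem. Let $\theta\ge0$ be the solution given by Proposition \ref{prop Holder}. In view of that proposition, we only have to show that $T^*<\infty$, and we assume on the contrary that $T^*=\infty$.

By uniqueness $\theta$ is even in $x_1$. As the flow is horizontal,
\begin{equation}\label{eq marg}
 \int_\R\theta(t,x_1,x_2)\dd x_1=\mu(x_2),\qquad\forall\,t\ge0 .
\end{equation}
All constants in this section depend only on $a$ and on the fixed cut-off functions; in particular they are independent of $w_0$. We shall use that $r\ell(r)^b\lesssim r'\ell(r')^b$ for $r\le50r'$ and $b\in[0,2]$, and that
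\begin{equation}\label{eq strain}
 \int_{|x_2|>r}\frac{\mu(x_2)}{x_2^2}\dd x_2\ge c\,\ell(r)^{1+a}-C,\qquad\forall\,r>0 .
\end{equation}

\subsection{The mass outside a moving barrier}
Let $\sigma=\frac1{50}$. Let $\Phi$ be smooth and non-decreasing, with $\Phi=0$ on $]-\infty,\sigma]$ and $\Phi=1$ on $[2\sigma,\infty[$. On a time interval $[0,T']$, consider $C^1$ functions $b(t)\in[0,\sigma]$ and $w(t)>0$, with $w$ non-increasing and $w(0)=w_0$. Put
\[
 \xi(t,x)\triangleq\frac{|x_1|-w(t)}{|x_2|}-b(t),\qquad
 V(t)\triangleq\int_{\R^2}\frac{\zeta(x_2)}{x_2^2}\,\Phi(\xi)\,\theta\dd x,
\]
where $\zeta(x_2)\triangleq1-\chi(2x_2/w(T'))$. The cut-off $\zeta$ vanishes near $0$, equals $1$ for $|x_2|\ge w(T')$, and satisfies $|\zeta'|\lesssim|x_2|^{-1}$. We have $V(0)=0$ and
\begin{equation}\label{eq V}
 V'=\int_{\R^2}\frac{\zeta\,\Phi'(\xi)}{|x_2|^3}\Big(\sgn(x_1)\,u-w'-b'|x_2|\Big)\theta\dd x .
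\end{equation}
The integrand is supported in the layer
\[
 S(t)\triangleq\big\{x:\ 0<|x_2|\le\tfrac12,\quad\sigma|x_2|\le|x_1|-w(t)\le3\sigma|x_2|\big\}.
\]
We split $u=u^{\rm n}+u^{\rm f}$, where
\[
 u^{\rm n}(x)\triangleq\int_{\R^2}\mathbf 1_\Gamma(x_2,y_2)K(x-y)\theta(y)\dd y,\qquad
 \Gamma\triangleq\Big\{|x_2-y_2|<\min\Big(\frac{|x_2|}{2\ell(|x_2|)^4},\frac{|y_2|}{2\ell(|y_2|)^4}\Big)\Big\}.
\]

\begin{lemma}\label{lem near}
The contribution of $u^{\rm n}$ to \eqref{eq V} is at most a constant $C_1$.
\end{lemma}

\begin{proof}
The function $\psi=\sgn(x_1)\,\zeta\,\Phi'(\xi)|x_2|^{-3}$ is smooth. Where $\xi\in[\sigma,2\sigma]$ we have $|\nabla\xi|\lesssim|x_2|^{-1}$, so that $|\nabla\psi|\lesssim|x_2|^{-4}$ everywhere. If $(x_2,y_2)\in\Gamma$, the second coordinate is comparable to $x_2$ along the whole segment $[x,y]$, and hence
$|K(x-y)||\psi(x)-\psi(y)|\lesssim|x_2|^{-4}$. Since $K$ is odd and $\Gamma$ is symmetric, $\theta\geq0$ and \eqref{eq marg} give
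\begin{align*}
 \int\psi\,u^{\rm n}\theta\dd x&=\frac12\iint\mathbf 1_\Gamma K(x-y)\big(\psi(x)-\psi(y)\big)\theta(x)\theta(y)\dd x\dd y\\
 &\lesssim\iint_\Gamma\frac{\mu(x_2)\mu(y_2)}{|x_2|^4}\dd x_2\dd y_2\lesssim\int_0^{1/2}\ell(r)^{2a-4}\,\frac{\mathrm dr}r<\infty .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem far}
There are $c_2,C_2>0$ such that, whenever $V(t)\le1$,
\[
 \sgn(x_1)\,u^{\rm f}(t,x)\le-2c_2\,w\,\ell(w)^{1+a}+C_2(w+|x_2|),\qquad\forall\,x\in S(t).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $x_1>0$. Then
\begin{equation}\label{eq layer}
 w\le x_1\le w+|x_2|\le1,\qquad|x_2|\le50x_1 .
\end{equation}
We divide the integral defining $u^{\rm f}(x)$ into two parts.

\emph{The part $|y_2|\le200x_1$.} We use $|K(x-y)|\lesssim|x_2-y_2|^{-1}$ and \eqref{eq marg}. Where $|x_2-y_2|\ge|x_2|/2$ we have $|y_2|\le3|x_2-y_2|$, and the contribution is at most
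\[
 C\int_0^{200x_1}\ell(r)^a\dd r\lesssim x_1\ell(x_1)^a .
\]
In the remaining region $|y_2|\approx|x_2|$, and $|x_2-y_2|\gtrsim|x_2|\ell(|x_2|)^{-4}$ because $(x_2,y_2)\notin\Gamma$. The contribution is at most
\[
 C|x_2|\,\ell(|x_2|)^a\log\big(2\ell(|x_2|)\big)\lesssim x_1\ell(x_1)^{a+1/2}.
\]

\emph{The part $|y_2|>200x_1$.} Here $(x_2,y_2)\notin\Gamma$ and $|y|\ge2|x|$, so that
\[
 K(x-y)=-K(y)+x_1\partial_1K(y)+x_2\partial_2K(y)+O\big(x_1^2|y_2|^{-3}\big).
\]
The functions $K$ and $\partial_2K$ are odd in $y_1$, so they integrate to zero against $\theta$. By \eqref{eq marg}, the remainder contributes $O(x_1\ell(x_1)^a)$. For the main term, we claim that
\[
 \partial_1K(y)\le-\frac1{8\pi y_2^2}+\frac{\Phi(\xi(t,y))}{y_2^2}.
\]
If $\xi(t,y)\ge2\sigma$, this follows from $|\partial_1K(y)|\le(4\pi y_2^2)^{-1}$. If not, then $|y_1|\le w+3\sigma|y_2|\le4\sigma|y_2|$, and the claim follows from \eqref{eq K}. Since $\zeta(y_2)=1$ in this region, \eqref{eq marg} and \eqref{eq strain} give
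\[
 \int_{|y_2|>200x_1}\partial_1K(y)\,\theta(y)\dd y\le-c\,\ell(x_1)^{1+a}+C+V(t).
\]

Altogether, after changing the constants,
\[
 u^{\rm f}(x)\le x_1\big(-c\,\ell(x_1)^{1+a}+C\ell(x_1)^{a+1/2}\big)\le-\tfrac c2\,x_1\ell(x_1)^{1+a}+C'x_1 .
\]
The lemma now follows from \eqref{eq layer}.
\end{proof}

\subsection{Collapse of the barrier}
We choose $b(t)=C_2t$, and let $w$ solve
\[
 w'=-c_2\,w\,\ell(w)^{1+a},\qquad w(0)=w_0 .
\]
Then $\ell(w(t))^{-a}=ac_2(T-t)$, where $T\triangleq(ac_2)^{-1}\ell(w_0)^{-a}$, so that $w(t)\to0$ as $t\to T$. We fix $w_0$ so small that
\[
 C_2T\le\sigma,\qquad C_1T<1,\qquad c_2\,\ell(w_0)^{1+a}\ge C_2 .
\]
Let $T'<T$. As long as $V\le1$, Lemma \ref{lem far} gives $\sgn(x_1)u^{\rm f}-w'-b'|x_2|\le0$ on $S(t)$. Hence $V'\le C_1$ by \eqref{eq V} and Lemma \ref{lem near}. Since $V(0)=0$ and $C_1T<1$, we conclude that $V<1$ on $[0,T']$.

At the time $T'$, write $w=w(T')$. If $|x_2|>w$ and $|x_1|\ge2|x_2|$, then $\zeta\,\Phi(\xi)=1$. By \eqref{eq marg} and \eqref{eq strain},
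\begin{align*}
 c\,\ell(w)^{1+a}-C\le\int_{|x_2|>w}\frac{\theta(T',x)}{x_2^2}\dd x
 &\le V(T')+\|\theta(T')\|_{L^\infty}\int_{w<|x_2|<\frac12}\frac{4}{|x_2|}\dd x_2\\
 &\le1+8\,\ell(w)\|\theta(T')\|_{L^\infty}.
\end{align*}
Therefore $\|\theta(T')\|_{L^\infty}\ge c\,(T-T')^{-1}-C$ for every $T'<T$. This contradicts the boundedness of $\theta$ on $[0,T]$, and Theorem \ref{thm pos} is proved. \qed

\section{Appendix}

The data of Theorem \ref{thm pos} behave differently at infinity from those of \cite{Elha}, so we record the local theory that we used. The argument is the classical one for the vorticity equation (cf. \cite{MB,MP}).

\begin{proposition}\label{prop Holder}
Let $\gamma\in]0,1[$, and let $\theta_0\in C^\gamma(\R^2)$ be non-negative and compactly supported. Then \eqref{eq inv} has a unique maximal continuous solution $\theta\in L^\infty_{\rm loc}([0,T^*[;C^\gamma\cap L^1)$. It is the push-forward of $\theta_0$ by the flow of $ue_1$, hence non-negative and compactly supported. If $T^*<\infty$, then $\int_0^{T^*}\|\theta\|_{L^\infty}\dd t=\infty$. In particular, $T^*$ does not depend on $\gamma$.
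\end{proposition}

\begin{proof}
The standard singular integral estimates give
\[
 \|u\|_{C^{1,\gamma}}\lesssim\|\theta\|_{C^\gamma\cap L^1},\qquad
 \|\nabla u\|_{L^\infty}\lesssim1+\|\theta\|_{L^1\cap L^\infty}\log(e+\|\theta\|_{C^\gamma}).
\]
Thus any solution in the stated class has a Lipschitz velocity. It is the push-forward of $\theta_0$ by the flow, and its $L^1$ norm is conserved. The H\"older estimate for $\partial_t\theta+u\partial_1\theta=-\theta\,\partial_1u$ shows that $G\triangleq e+\|\theta\|_{C^\gamma}$ satisfies
\begin{equation}\label{eq G}
\begin{split}
 G(t)&\le G(0)+C\int_0^t\big(\|\nabla u\|_{L^\infty}\|\theta\|_{C^\gamma}+\|\theta\|_{L^\infty}\|\nabla u\|_{C^\gamma}\big)\dd\tau\\
 &\le G(0)+C\int_0^t(1+\|\theta\|_{L^\infty})\,G\log G\dd\tau,
\end{split}
\end{equation}
where $C$ depends on $\gamma$ and $\|\theta_0\|_{L^1}$. By \eqref{eq G} and \eqref{eq BKM}, the solutions given by Lemma \ref{lem local} for mollified data exist on a common time interval. There they are bounded in $C^\gamma$ and have uniformly bounded supports. By the equation they are also equicontinuous in time, and the Arzel\`a--Ascoli theorem yields a solution. The length of the interval depends only on $\|\theta_0\|_{C^\gamma\cap L^1}$, so the blowup criterion follows from \eqref{eq G}.

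For uniqueness, let $\theta,\tilde\theta$ be two solutions, with velocities $u,\tilde u$ and flows $Y,\tilde Y$. Set $\Delta(t)\triangleq\int|Y-\tilde Y|\,\theta_0\dd x$. On a compact time interval we have
\[
 \int|K(x-y)-K(x-\tilde y)|\,\tilde\theta(t,x)\dd x\lesssim|y-\tilde y|\,\ell(|y-\tilde y|).
\]
The function $r\ell(r)$ is comparable to a concave function, so Jensen's inequality gives
\[
 \Delta'\le\|\nabla u\|_{L^\infty}\Delta+\int|u-\tilde u|\,\tilde\theta\dd x\lesssim\Delta\,\ell(\Delta).
\]
Since $\Delta(0)=0$, Osgood's lemma implies that $\Delta\equiv0$.
\end{proof}

\end{document}
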